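# Photon-pion transition distribution amplitudes at large momentum transfer to one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing predictions for $\gamma_L^*\gamma\to\pi^+\pi^-$ and $\rho_L^+\pi^-$ in the forward region combine a leading-order hard part with a model of the $\gamma\to\pi^-$ Transition Distribution Amplitudes (TDAs). For $\Lambda_{\rm QCD}^2\ll -t\ll Q^2$ we remove the model and go to next-to-leading order. The vector and axial TDAs are calculated to one loop, for all $x$ and $\xi$, in terms of the pion distribution amplitude, and their factorization is verified at this order. The pion pole is cancelled up to a remainder of order $\alpha_s$, which we give in closed form. Both amplitudes follow, including their phases. At $\xi=1/3$ the leading-order $\pi\pi$ cross section is 0.15 of its pion pole value, and the one-loop term does not restore pole dominance.

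---

When one photon is highly virtual and $-t\ll Q^2$, the amplitudes for $\gamma_L^*\gamma\to\pi^+\pi^-$ and $\rho_L^+\pi^-$ are expected to factorize into a hard kernel, a meson distribution amplitude (DA) and a $\gamma\to\pi^-$ TDA [1,2]. Courtoy and Noguera [3] evaluated them with TDAs from the Nambu–Jona-Lasinio model. They found that the pion pole dominates $\pi\pi$ production, raising the earlier estimate by a factor of about 60, and that $\rho\pi$ production is dominated by the imaginary part of the amplitude. Their companion letter [4] added leading-order evolution. The other calculations of these TDAs known to us are also based on models [5], including the recent one from light-front wave functions [6].

No model is needed when $-t$ is itself large. This idea has been applied at lowest order to the two-pion DA [7], to generalized parton distributions [8], and to the TDA from a longitudinal virtual photon to a $\rho$ meson [9]. Our tree-level term is a direct analogue of these results. Beyond tree level, to our knowledge, only the first moments of the TDAs are known, through form factor and Compton coefficient functions [10,11].

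Here we obtain the complete one-loop TDAs, Eqs. (5) and (6), and from them both amplitudes at next-to-leading order (NLO), Eqs. (26) and (27). As in Refs. [1–4], factorization in $Q^2$ is assumed. The further factorization in $-t$ is established to one loop. The results do not apply at hadronic values of $t$, such as the $-0.5$ GeV$^2$ used for the figures of Ref. [3].

## 1. Transition Distribution Amplitudes at large $-t$

Let $k$ and $p$ be the photon and pion momenta, $\Delta=p-k$ and $T=-t$. The light-like vector $n$ satisfies $n\cdot k=1+\xi$ and $n\cdot p=1-\xi$. The polarization obeys $\varepsilon\cdot k=\varepsilon\cdot n=0$. We write $\hat k=\gamma\cdot k$, and $\bar y=1-y$ for any fraction. With the Wilson line understood, and up to constant phases,

$$
\int\frac{dz}{2\pi}e^{ixz}\langle\pi^-|\bar d(-\tfrac z2n)\,\hat n\,\{1,\gamma_5\}\,u(\tfrac z2n)|\gamma\rangle
=\frac{e}{\sqrt2f_\pi}\Big\{\frac{i\epsilon^{n\varepsilon kp}}{n\cdot k}\,\mathcal V,\ \ (\varepsilon\cdot\Delta)\,\mathcal A\Big\},\tag{1}
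$$

where $f_\pi=92.4$ MeV. In terms of the functions $V$ and $A$ of Ref. [3], whose first moments are $\sqrt2f_\pi F_{V,A}/m_\pi$,

$$
\mathcal V=(1+\xi)V,\qquad
\mathcal A=(1+\xi)A+\frac{4f_\pi^2}{m_\pi^2-t}\,\phi\Big(\frac{x+\xi}{2\xi}\Big)\qquad(\xi>0).\tag{2}
$$

The factors $1+\xi$ appear because $F_{V,A}$ multiply the photon field strength, which in this gauge supplies a factor $n\cdot k$. The pion DA $\phi$ is symmetric, has unit integral and vanishes linearly at the end points. From now on we neglect all masses.

*The result.* Define

$$
\eta=\frac{1-\xi}{1+\xi},\qquad s=\frac{1-x}{1+\xi},\qquad s'=\frac{1+x}{1+\xi},\qquad a_s=\frac{\alpha_sC_F}{4\pi}.
$$

The points $x=\xi$ and $x=-\xi$ correspond to $s=\eta$ and $s=1$. At leading power in $1/T$,

$$
\mathcal V=\frac{2f_\pi^2}{T}\big[Q_uv(s)+Q_dv(s')\big],\qquad
\mathcal A=\frac{2f_\pi^2}{T}\big[Q_ua(s)-Q_da(s')\big].\tag{3}
$$

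We specify $v$ and $a$ by their integrals with a test function $\psi$. With $b=\bar y\eta$,

$$
\begin{aligned}
&\int ds\,\psi\,v=\int_0^1dy\,\phi(y)\,\mathcal X,&&\int ds\,\psi\,a=\int_0^1dy\,\phi(y)\,(\mathcal X-2\mathcal E),\\
&\mathcal X=\frac{\psi(b)}{\bar y}+a_s\mathcal X_1,&&\mathcal E=\eta\,\psi(b)+a_s\mathcal E_1 .
\end{aligned}\tag{4}
$$

In the $\overline{\rm MS}$ scheme the one-loop terms are

$$
\begin{aligned}
\frac{\bar y}{2}\mathcal X_1={}&\big(\ell_{\bar y}-\tfrac52\big)\psi(b)
-\int d\alpha\,\frac{\bar\alpha}{\alpha}\,\ell\,[\psi-\psi(b)]\Big|_{\lambda=\bar y}
-\frac1y\int_{\bar y}^1d\lambda\int d\alpha\,\bar\alpha\,(\ell+3)\,\psi\\
&+\int_0^{\bar y}d\lambda\,P_\lambda[\psi-\eta\psi_b]
-\int_{\bar y}^1d\lambda\,\frac{\bar\lambda}{\lambda}P_\lambda[\psi]
+\bar y\int d\lambda\,\frac h\lambda\,\psi(\lambda\eta),
\end{aligned}\tag{5}
$$

$$
\frac12\mathcal E_1=\int d\lambda\,h'\int d\alpha\,\bar\alpha\,(\ell+3)\,\psi
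-\frac{\eta}{\bar y}\int_0^{\bar y}d\lambda\int d\alpha\,\bar\alpha\,(\ell+2)\,\psi_b .\tag{6}
$$

Integrals without limits run from 0 to 1. Under the $\alpha$ integrals, $\psi$ and $\psi_b$ are evaluated at $s=\alpha+\bar\alpha\lambda\eta$, so these are representations of double distribution type [12]. The remaining notation is

$$
\ell_\lambda=\ln\frac{\lambda T}{\mu^2},\qquad
\ell=\ell_\lambda+\ln(\alpha\bar\alpha),\qquad
\psi_b(s)=\frac{\psi(s)-\psi(b)}{s-b},\qquad
h(\lambda)=\min\Big(\frac\lambda{\bar y},\frac{\bar\lambda}{y}\Big),
$$

$$
P_\lambda[\psi]=(\ell_\lambda-1)\,\psi(\lambda\eta)+\int d\alpha\,\frac{\bar\alpha}{\alpha}\,[\psi-\psi(\lambda\eta)] .
$$

*Tree level.* We replace the pion by a quark $u(yp)$ and an antiquark $v(\bar yp)$. The photon is attached to the $u$-quark line, and the $Q_d$ terms of Eq. (3) follow by charge conjugation. We rescale $n$ so that $n\cdot k=1$ and $n\cdot p=\eta$, which accounts for the Jacobian $|dx/ds|$.

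If the operator absorbs a quark of momentum $k-q$, its vertex is $\hat n\,\psi(n\cdot q)$. The Wilson line adds the vertex $-g\,t^an^\mu\hat n\,\psi_b(n\cdot q)$ for a gluon of momentum $q-\bar yp$.

Write $\varepsilon=\mathsf e-(\mathsf e\cdot n)k$, where $\mathsf e$ is transverse to $k$ and $p$. Then $\mathsf e\cdot n=-2\,\varepsilon\cdot\Delta/T$. Let $n_T$ be the part of $n$ transverse to $k$ and $p$. Every spinor chain reduces to

$$
E=(\mathsf e\cdot n)\,\bar u\hat kv,\qquad \Omega=\tfrac12\bar u\hat k[\hat n_T,\hat{\mathsf e}]v,
$$

$$
X\equiv\bar u\hat n\hat k\hat{\mathsf e}v=-E-\Omega,\qquad
Y\equiv\bar u\hat{\mathsf e}\hat k\hat nv=-E+\Omega .
$$

We use $\bar u\hat p=\hat pv=0$ and $\bar u\hat nv=(2\eta/T)\bar u\hat kv$. With the factor $-eQ_u$ removed, the matrix element has the form

$$
M=-\frac{X\mathcal X+2E\mathcal E}{T}=\frac{E(\mathcal X-2\mathcal E)+\Omega\,\mathcal X}{T}.\tag{7}
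$$

The tree graph is $\psi(b)\,\bar u\hat n\hat r\hat\varepsilon v/r^2$, with $r=k-\bar yp$ and $r^2=-\bar yT$. It gives the first terms of Eq. (4).

For the axial operator we anticommute $\gamma_5$ to the end of the chain. The pion then selects $E$, through $\bar u\hat k\gamma_5v\to\sqrt2f_\pi\,p\cdot k$. For the vector operator it selects $\Omega$. This gives Eq. (3). The sign of $\mathcal A$ is fixed by the $n\cdot p$ term of its first moment, which must equal that of the pole term in Eq. (2).

*One loop.* We use Feynman gauge and $d=4-2\epsilon$. By the Ward identity, the part of $\varepsilon$ along $k$ sums to the vacuum-to-$q\bar q$ matrix element of the operator, whose loops are scaleless. Hence only $\mathsf e$ contributes.

The external-leg corrections and the gluon from the Wilson line to the outgoing quark are also scaleless. The internal self-energy and the photon vertex multiply the $X$ term of the tree graph by the standard factors $-a_s(1/\epsilon+1-\ell_{\bar y})$ and $-a_s(1/\epsilon+4-\ell_{\bar y})$. We call their sum (a).

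Four graphs remain. In (b) and (c) the gluon joins the Wilson line to the internal quark and to the outgoing antiquark, respectively. In (d) and (e) it joins the outgoing quark to the same two lines. Put $D_k=(k-q)^2$ and $D_\lambda=(q-\lambda p)^2$. Each graph is $a_s(\mu^2e^{\gamma_E})^\epsilon\int d^dq/(i\pi^{d/2})$ of

$$
\begin{aligned}
&{\rm(b)}\ \ \frac{\bar u\hat n(\hat k-\hat q)\hat n\hat k\hat{\mathsf e}v}{r^2D_kD_{\bar y}}\,\psi_b,
&&{\rm(c)}\ \ -\frac{\bar u\hat n(\hat k-\hat q)\hat{\mathsf e}\hat q\hat nv}{D_kD_0D_{\bar y}}\,\psi_b,\\
&{\rm(d)}\ \ \frac{\bar u\gamma^\mu(\hat p-\hat q)\hat n(\hat k-\hat q)\gamma_\mu\hat k\hat{\mathsf e}v}{r^2D_kD_{\bar y}D_1}\,\psi,
&&{\rm(e)}\ \ -\frac{\bar u\gamma^\mu(\hat p-\hat q)\hat n(\hat k-\hat q)\hat{\mathsf e}\hat q\gamma_\mu v}{D_kD_0D_{\bar y}D_1}\,\psi .
\end{aligned}\tag{8}
$$

Since $D_\lambda$ is linear in $\lambda$,

$$
\frac1{D_0D_{\bar y}}=\int_0^{\bar y}\frac{d\lambda}{\bar yD_\lambda^2},\qquad
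\frac1{D_{\bar y}D_1}=\int_{\bar y}^1\frac{d\lambda}{yD_\lambda^2},\qquad
\frac1{D_0D_{\bar y}D_1}=2\int\frac{h\,d\lambda}{D_\lambda^3}.
$$

We combine with $D_k$ using a parameter $\alpha$ and shift $q=l+\alpha k+wp$, where $w=\bar\alpha\lambda$. All four graphs then have the same denominator $l^2-D$, with $D=\alpha wT$, and the test function has argument $s+n\cdot l$.

Because $n^2=0$, each $n\cdot l$ in its Taylor expansion must contract with an $l$ in the numerator. Because $\hat n\hat n=0$, only the first derivative in graph (e) survives.

Let $N_j$ be the numerator term of order $l^j$, after the replacements $l^\mu\to n^\mu$, $l^\mu l^\nu\to g^{\mu\nu}$ and $l^\mu l^\nu l^\rho\to g^{\mu\nu}n^\rho+{\rm cyclic}$. A graph with $m$ propagators has the measure $\bar\alpha^{m-2}d\alpha$, the $\lambda$ weight $1/\bar y$, $1/y$ or $h$, and the integrand

$$
(-1)^me^{\epsilon(\gamma_E-\ell)}\Big[\frac{\Gamma(m-2+\epsilon)}{D^{m-2}}N_0\psi-\frac{\Gamma(m-3+\epsilon)}{2D^{m-3}}(N_2\psi+N_1\psi')+\frac{\Gamma(m-4+\epsilon)}{4D^{m-4}}N_3\psi'\Big],
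$$

with $\psi_b$ in place of $\psi$ in (b) and (c).

In graph (e) only transverse $\gamma^\mu$ contribute. A prime on a spinor structure denotes the operation $\gamma_T^\mu\cdots\gamma_{T\mu}$, so that

$$
E'=-2(1-\epsilon)E,\qquad \Omega'=2(1+\epsilon)\Omega .
$$

The nonzero numerators are

$$
\begin{aligned}
&{\rm(b)}\quad N_0=2(1-s)X,\\
&{\rm(c)}\quad N_0=-2\eta w(\bar\alpha X-\alpha Y),&&N_2=-8(1-\epsilon)\eta E/T,\\
&{\rm(d)}\quad N_0=2T(\bar\alpha\bar w-\epsilon\alpha w)X,&&N_2=4(1-\epsilon)^2X,\\
&{\rm(e)}\quad N_0=-\alpha^2wTX',&&N_2=\bar\alpha X''-4(1-\epsilon)\alpha X',\\
&\qquad\ \ N_1=-2\alpha(\bar\alpha Y'+w\eta X'),&&N_3=8(1-\epsilon)\eta E'/T .
\end{aligned}\tag{9}
$$

In units of $a_s/T$, and up to terms that vanish at $\epsilon=0$, we obtain

$$
\begin{aligned}
M_a&=\frac X{\bar y}\,\psi(b)\Big(\frac2\epsilon+5-2\ell_{\bar y}\Big),\\
M_b&=-\frac{2X}{\bar y\epsilon}\int d\alpha\,\frac{\bar\alpha}\alpha\,e^{-\epsilon\ell}\,[\psi-\psi(b)]\Big|_{\lambda=\bar y},\\
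M_c&=\frac{2\eta}{\bar y}\int_0^{\bar y}d\lambda\int d\alpha\,\bar\alpha\,e^{-\epsilon\ell}\psi_b\Big[\frac X\alpha-2\Big(\frac1\epsilon-2\Big)E\Big],\\
M_d&=\frac{2X}{y\bar y}\int_{\bar y}^1d\lambda\int d\alpha\,\bar\alpha\,e^{-\epsilon\ell}\psi\Big[\frac{\bar\lambda}{\alpha\lambda}-\frac1\epsilon+3\Big],\\
M_e&=\int d\lambda\,h\int d\alpha\,e^{-\epsilon\ell}\Big\{\Big[\bar\alpha X'-\frac{\bar\alpha^2X''}{2\alpha}\Big]\frac\psi\lambda
+\bar\alpha^2\Big[\frac{Y'}\lambda+\eta X'+2\eta\Big(\frac1\epsilon-1\Big)E'\Big]\psi'\Big\}.
\end{aligned}\tag{10}
$$

To remove $\psi'$ we use $\psi'=\partial_\alpha\psi+\lambda\eta\psi'$ and $\bar\alpha\eta\psi'=\partial_\lambda\psi$, and integrate by parts. With $X'+Y'=-2E'$, and $Y'=-2X$ at $\epsilon=0$,

$$
M_e=\int d\lambda\int d\alpha\,\psi\Big\{\frac h\lambda\Big[2X\big(\delta(\alpha)-\bar\alpha\big)-e^{-\epsilon\ell}\frac{\bar\alpha^2X''}{2\alpha}\Big]
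+4\bar\alpha h'e^{-\epsilon\ell}\Big(\frac1\epsilon-3\Big)E\Big\}.\tag{11}
$$

The collinear pole at $\alpha=0$ multiplies $X''=-4(1-\epsilon)^2E-4(1+\epsilon)^2\Omega$. The structure $\Omega$ is an antisymmetrized product of three Dirac matrices, so it couples to the pion DA of the 't Hooft–Veltman scheme.

The known finite renormalization to the standard DA has the kernel $8a_sh$ [13]. It amounts to setting $X''\to4(1-\epsilon)^2X$. The square bracket in Eq. (11) then becomes

$$
-2X\big[e^{-\epsilon\ell}\,\bar\alpha/\alpha+\delta(\alpha)\big].
$$

Finally,

$$
\int d\alpha\,\frac{\bar\alpha}\alpha\,e^{-\epsilon\ell}\psi=-\frac{\psi(\lambda\eta)}\epsilon+P_\lambda[\psi]+O(\epsilon).
$$

Adding the graphs and taking the finite part gives Eqs. (5) and (6).

*Cancellation of the poles.* It remains to show that the discarded poles are exactly those removed by renormalizing the TDA and the DA. Let $\Psi''=\psi$, and let $\Psi[\cdot,\cdot,\cdot]$ be its second divided difference. The coefficients of $a_s/\epsilon$ in $\mathcal X$ and $\mathcal E$, read from Eqs. (10) and (11), are

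$$
\begin{aligned}
\frac{\bar y}2R_{\mathcal X}={}&-\psi(b)+\int d\alpha\,\frac{\bar\alpha}\alpha[\psi(b+\alpha\bar b)-\psi(b)]+\Psi[b,\eta,1]\\
&-\int_0^{\bar y}d\lambda\,(\psi-\eta\psi_b)(\lambda\eta)+\int_{\bar y}^1d\lambda\,\frac{\bar\lambda}\lambda\psi(\lambda\eta),\\
\frac12R_{\mathcal E}={}&\Psi[b,\eta,1]-\Psi[0,b,1]+\eta\int d\alpha\,\frac{\bar\alpha}\alpha[\psi(b+\alpha\bar b)-\psi(\bar\alpha b)].
\end{aligned}\tag{12}
$$

The non-singlet evolution kernel [14] acts on the TDA side and on the DA side as

$$
\begin{aligned}
\tfrac12\mathbb H\psi&=\int d\alpha\,\frac{\bar\alpha}\alpha[\psi(b+\alpha\bar b)+\psi(b+\alpha y\eta)-2\psi(b)]+\Psi[b,\eta,1]-\tfrac12\psi(b),\\
\tfrac12\mathbb H_0G&=\int d\alpha\,\frac{\bar\alpha}\alpha[G(\bar\alpha\bar y)+G(\bar y+\alpha y)-2G(\bar y)]+\int d\lambda\,hG-\tfrac12G(\bar y).
\end{aligned}
$$

Factorization requires

$$
R_{\mathcal X}=\frac{\mathbb H\psi}{\bar y}-\mathbb H_0\Big[\frac{\psi(\lambda\eta)}\lambda\Big],\qquad
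R_{\mathcal E}=\eta\,\mathbb H\psi-\eta\,\mathbb H_0[\psi(\lambda\eta)].\tag{13}
$$

For the first relation, put $G=\psi(\lambda\eta)/\lambda$ and $\tilde G=[G(\lambda)-G(\bar y)]/(\lambda-\bar y)$. The $\alpha$ integral in $\frac12\mathbb H_0G$ equals

$$
-\int_0^{\bar y}d\lambda\,\frac\lambda{\bar y}\,\tilde G+\int_{\bar y}^1d\lambda\,\frac{\bar\lambda}y\,\tilde G .
$$

Inserting $\eta\psi_b(\lambda\eta)=\lambda\tilde G+G(\bar y)=\bar y\tilde G+G(\lambda)$ reproduces $R_{\mathcal X}$ term by term.

The second relation follows from $\int d\lambda\,h\,\psi(\lambda\eta)=\Psi[0,b,\eta]$ and the identity

$$
\Psi[0,b,1]=\eta\,\Psi[0,b,\eta]+\bar\eta\,\Psi[b,\eta,1].
$$

Thus Eq. (13) holds for every $\psi$. In particular, no singularity collinear to the photon occurs.

*Sum rules.* Setting $\psi=1$ tests the finite terms. Equations (5) and (6) give $\mathcal E_1=\ln\bar y/y$ and

$$
\bar y\mathcal X_1=(3+2\ln\bar y)\ln\frac T{\mu^2}+\ln^2\bar y-\frac{\bar y}y\ln\bar y-9 .\tag{14}
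$$

This is the known correction to the $\pi\gamma$ transition form factor [10]. In $\bar y(\mathcal X_1-2\mathcal E_1)$ the coefficient of $(\bar y/y)\ln\bar y$ becomes $-3$, which gives the known unpolarized Compton coefficient function [11].

The term proportional to $\eta$ is uncorrected, as the axial Ward identity requires. For $\psi=s^N$, Eqs. (5) and (6) are polynomials in $\eta$, so polynomiality holds as well.

*The central region.* Let $\xi>0$. The tree term has support $0<s<\eta$, so $\mathcal A=O(\alpha_s)$ for $|x|<\xi$. By Eq. (2), $(1+\xi)A$ is then equal and opposite to the pion pole term, up to this order.

The remainder follows from Eqs. (5) and (6) by using $\bar\alpha\,d\lambda=ds/\eta$ at fixed $\alpha$. Define

$$
\alpha_1=\frac{s-b}{\bar b},\qquad\alpha_2=\frac{s-\eta}{\bar\eta},\qquad
U(\alpha)=\alpha\Big(1+\ln\frac{\alpha T}{\eta\mu^2}\Big)-(s-\alpha)\ln(s-\alpha).
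$$

At fixed $s$ one has $U'=\ell+3$. For $\eta<s<1$ the coefficients of $\psi(s)\,ds$ are

$$
\begin{aligned}
\frac{\bar y}2\mathcal X_1(s)={}&-\frac{\bar\alpha_1}{s-b}\ln\frac{\alpha_1(s-\alpha_1)T}{\eta\mu^2}-\frac{U(\alpha_1)-U(\alpha_2)}{y\eta}
+\Big(\frac1\eta-\frac1{s-b}\Big)\ln\frac s{\alpha_1}\\
&+\Big(\frac1\eta-\frac1s\Big)\ln\frac{\alpha_1}{\alpha_2}-\frac{\bar s}s\ln\frac{s-\alpha_2}{s-\alpha_1},\\
\frac12\mathcal E_1(s)={}&\frac{U(s)-U(\alpha_1)}{\bar y\eta}-\frac{U(\alpha_1)-U(\alpha_2)}{y\eta}-\frac{U(s)-U(\alpha_1)-s+\alpha_1}{\bar y(s-b)} .
\end{aligned}\tag{15}
$$

Both vanish at $s=1$. At $s=\eta$, that is on the line $x=\xi$, they reduce to

$$
\{v,a\}(\eta)=-\frac{2a_s}\eta\int dy\,\frac{\phi(y)}{y\bar y}\Big[\{1,1-2b\}\Big(\ln\frac{\eta T}{\mu^2}+\frac{\eta y}{\bar b}\Big)
+y\ln y+\bar\eta\bar y\ln(\bar\eta\bar y)-\bar b\ln\bar b\Big].\tag{16}
$$

These values, and with them the imaginary parts of the amplitudes, first appear at one loop.

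## 2. Exclusive meson production in $\gamma^*\gamma$ scattering: cross sections at NLO

The longitudinal cross section for $e\gamma\to eM^+\pi^-$ is [2,3]

$$
\frac{d\sigma}{dQ^2dt\,d\xi}=\frac{64\pi^2}9\frac{\alpha_{\rm em}^3}{s_{e\gamma}Q^8}\,T\,\frac{1-\xi}{(1+\xi)^4}\big[2\xi s_{e\gamma}-(1+\xi)Q^2\big]\,|I_M|^2,\tag{17}
$$

$$
\{I_\pi,I_\rho\}=\alpha_s\int_{-1}^1dx\,[Q_uC(x)-Q_dC(-x)]\,\Big\{\mathcal A,\ \frac{f_\rho}{\sqrt2f_\pi}\mathcal V\Big\},\tag{18}
$$

with $f_\rho=0.216$ GeV. Equation (18) differs from the corresponding formulas of Ref. [3] by the factors $1+\xi$ in Eq. (2), which do not affect the pole term.

As in Ref. [3], the meson $M^+$ has the asymptotic DA. The NLO kernel [15], in the form of Eqs. (20) and (21) of Ref. [16], is

$$
C(x)=\frac1{x-\xi+i0}\Big[1+\frac{\alpha_s}{4\pi}K\Big(\frac{\xi-x}{2\xi}\Big)\Big],
$$

$$
\begin{aligned}
K(\omega)={}&\beta_0\Big[\frac{19}6-\ln\omega-\ln\frac{Q^2}{\mu_R^2}\Big]+(2C_F-C_A)\,g(\omega)\\
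&+C_F\Big[(3+2\ln\omega)\ln\frac{Q^2}{\mu^2}-\frac{77}6-\Big(\frac1{\bar\omega}-3\Big)\ln\omega+\ln^2\omega\Big],\\
g(\omega)={}&-\tfrac13-4(2-3\omega)\ln\bar\omega+2(1-6\omega)\ln\omega+4(1-3\omega)B+2(1-6\omega\bar\omega)S .
\end{aligned}\tag{19}
$$

Here $\beta_0=11-2n_f/3$, $B={\rm Li}_2\,\omega-{\rm Li}_2\,\bar\omega$, and

$$
S=3({\rm Li}_3\,\omega+{\rm Li}_3\,\bar\omega)-\ln\omega\,({\rm Li}_2\,\omega+\zeta_2)-\ln\bar\omega\,({\rm Li}_2\,\bar\omega+\zeta_2).
$$

The argument $\omega$ carries $-i0$ when it is negative and $+i0$ when it exceeds 1.

For $n_f=3$ and $\mu_R=Q$, the pole term of Eq. (2) by itself gives

$$
I_{\rm pole}=-\frac{12\alpha_sf_\pi^2}T\Big[1+\frac{\alpha_s}{4\pi}\,\frac{79}3\Big].\tag{20}
$$

Its modulus is $3Q^2F_\pi(Q^2)/(4\pi T)$, with the NLO pion form factor.

Inserting Eq. (3) into Eq. (18), we find that $v$ is weighted by $\frac13C(x)$ and $a$ by $\frac59C(x)+\frac49C(-x)$. The one-loop TDAs are therefore needed for just two test functions,

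$$
\psi_+=\frac1{\eta-s+i0},\qquad\psi_-=\frac1{1-s}.
$$

Equations (5), (6) and (18) now determine the NLO amplitudes for any $\pi^-$ DA. We carry out the integrals for $\phi=6y\bar y$.

Both test functions obey $\psi_b=\psi\,\psi(b)$. Integrating over $y$ at fixed $\lambda$ gives

$$
\begin{aligned}
\frac1{12}\int dy\,\phi\,\mathcal X_1={}&\int d\lambda\Big\{\bar\lambda(\ell_\lambda-2)\psi(\lambda\eta)-\big(\tfrac12\bar\lambda+c\big)P_\lambda[\psi]\\
&\qquad-\int d\alpha\,\bar\alpha\Big[\bar\lambda\,\ell\,\frac{\psi-\psi(\lambda\eta)}\alpha+\lambda(\ell+3)\psi\Big]\Big\},\\
\frac1{12}\int dy\,\phi\,\mathcal E_1={}&\int d\lambda\int d\alpha\,\bar\alpha\,\psi\,\big[(\tfrac12-\lambda)(\ell+3)-c\,(\ell+2)\big],
\end{aligned}\tag{21}
$$

where $c=\eta\int_\lambda^1du\,\bar u\,\psi(u\eta)$.

For $\psi_+$ we have $c=\bar\lambda$ and

$$
\frac{\bar\lambda\,[\psi_+-\psi_+(\lambda\eta)]}\alpha=\frac{(1-\lambda\eta)\,\psi_+}\eta .
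$$

The substitution $\alpha=\bar w\tau$ turns $\bar\alpha\,\psi_+d\lambda\,d\alpha$ into $dw\,d\tau/(\eta-\tau+i0)$ on the unit square. With $L=\ln(T/\mu^2)$, the $w$ integrals are

$$
\int dw\,\ell=L+\ln\tau-2,\qquad
\int dw\,\lambda=\chi(\tau)\equiv\frac1\tau+\frac{\bar\tau\ln\bar\tau}{\tau^2}.
$$

Now define

$$
\kappa=\frac{1-\xi}{2\xi},\qquad\Lambda=\ln\kappa-i\pi,\qquad\mathcal L={\rm Li}_2(1+\kappa+i0)-\zeta_2 .
$$

The $\tau$ integrals are

$$
\int d\tau\,\frac{\{1,\ \ln\tau,\ \eta\chi(\tau)\}}{\eta-\tau+i0}=\Big\{\Lambda,\ \ \frac{\Lambda^2}2+\mathcal L+\zeta_2,\ \ \Lambda-1+\frac{\mathcal L}\kappa\Big\}.\tag{22}
$$

We obtain $\int dy\,\phi\,\mathcal X_1=6v_1/\eta$ and $\int dy\,\phi\,\mathcal E_1=-6e_1$, where

$$
\begin{aligned}
v_1&=-L-\int d\tau\,\frac{2L+2\ln\tau-1+3\eta\chi(\tau)}{\eta-\tau+i0}\\
&=-(1+2\Lambda)L+3-2\zeta_2-2\Lambda-\Lambda^2-\Big(2+\frac3\kappa\Big)\mathcal L,
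\end{aligned}\tag{23}
$$

$$
\begin{aligned}
e_1&=\int d\tau\,\frac{L-1+\ln\tau+2\chi(\tau)}{\eta-\tau+i0}\\
&=(L-1)\Lambda+\frac{\Lambda^2}2+\mathcal L+\zeta_2+\frac2\eta\Big(\Lambda-1+\frac{\mathcal L}\kappa\Big).
\end{aligned}\tag{24}
$$

Their imaginary parts agree with Eq. (16).

For $\psi_-$ we have $\bar\alpha\psi_-=1/(1-\lambda\eta)$, $P_\lambda[\psi_-]=\ell_\lambda/(1-\lambda\eta)$ and $c=\bar\lambda-\kappa^{-1}\ln[(1-\lambda\eta)/\bar\eta]$. Then $\int dy\,\phi\,(\mathcal X_1-2\mathcal E_1)=12j_1$, with

$$
\begin{aligned}
j_1&=-\int\frac{d\lambda}{1-\lambda\eta}\Big[\bar\lambda+\ell_\lambda\Big(\frac{\bar\lambda}2+\frac1\kappa\ln\frac{1-\lambda\eta}{\bar\eta}\Big)\Big]\\
&=\frac1{2\eta}-\Big(1+\frac L2\Big)\chi(\eta)-\frac{\bar\eta}{\eta^2}\Big[\frac L2\ln^2\bar\eta+\Big(\frac12+\ln\bar\eta\Big){\rm Li}_2\,\eta+S_{1,2}(\eta)\Big].
\end{aligned}\tag{25}
$$

Here $S_{1,2}$ is the Nielsen polylogarithm.

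We add the convolution of $K$ with the tree-level TDAs. For $\rho\pi$ production it is $\int dy\,K(-\kappa y)$, and the sum is

$$
\begin{aligned}
I_\rho={}&\frac{2\sqrt2\,\alpha_sf_\rho f_\pi}{\eta T}\Big[1+\frac{\alpha_s}{4\pi}c_\rho\Big],\\
c_\rho={}&\beta_0\Big[\frac{25}6-\Lambda-\ln\frac{Q^2}{\mu_R^2}\Big]
+C_F\Big[(1+2\Lambda)\ln\frac{Q^2}T-\frac{65}6-2\zeta_2-\Lambda-\frac{2\mathcal L}\eta\Big]\\
&-(2C_F-C_A)\frac{\mathcal G(-\kappa-i0)}\kappa .
\end{aligned}\tag{26}
$$

The function $\mathcal G(\omega)=\int_0^\omega g$ follows from $dS/d\omega=B/(\omega\bar\omega)$:

$$
\mathcal G=2(1-2\omega)\big(\omega\bar\omega S+\omega B+\bar\omega\ln\bar\omega\big)+4\omega\bar\omega\ln\omega-2({\rm Li}_2\,\bar\omega-\zeta_2)-\tfrac73\omega .
$$

For $\pi\pi$ production,

$$
\begin{aligned}
I_\pi={}&\frac{12\alpha_sf_\pi^2}T\Big[r_0+\frac{\alpha_s}{4\pi}r_1\Big],\qquad
r_0=\frac{\bar\eta}\eta\Big(1+\frac49\frac{\ln\bar\eta}\eta\Big),\\
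r_1={}&\int dy\,(1-2\eta\bar y)\Big[\frac{5K(-\kappa y)}{9\eta}-\frac{4y\,K(1+\kappa y)}{9(1-\eta\bar y)}\Big]
+\frac{C_F}9\Big[\frac{5v_1}\eta+10e_1-8j_1\Big].
\end{aligned}\tag{27}
$$

In both amplitudes the dependence on $\mu$ cancels between $K$ and the one-loop TDAs. This checks our calculation against the independently derived kernel (19).

Comparison of Eqs. (20) and (27) shows that the leading-order $\pi\pi$ cross section is $r_0^2$ times the pole value. At $\xi=1/5$, $1/3$ and $1/2$ one has $r_0=0.134$, $0.384$ and $0.919$, with the sign opposite to that of the pole amplitude. Near $\xi=0.08$ the function $r_0$ vanishes, and the leading amplitude there is the term $r_1$.

To show the size of the corrections we take $\xi=1/3$, $n_f=3$ and $\mu_R=Q$. At $L=0$,

$$
v_1=5.467-4.605i,\qquad e_1=-3.178+1.463i,\qquad j_1=0.422 .
$$

The colour-suppressed integrals are

$$
\int dy\,g(-y)=4.0+6.2i,\qquad
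\int dy\,2y\,g(-y)=4.0+6.9i,\qquad
\int dy\,\frac{2y^2g(1+y)}{1+y}=-3.9-2.3i,
$$

the last from a three-point quadrature. Then

$$
\begin{aligned}
c_\rho&=12.9+18.8i+(1.3-8.4i)\ln(Q^2/T),\\
r_1/r_0&=2.3+16.2i+(1.4-12.1i)\ln(Q^2/T).
\end{aligned}\tag{28}
$$

The real correction to $I_\pi$ is much smaller than the coefficient $79/3$ in Eq. (20), so at this order it does not restore pole dominance. The imaginary part of $I_\rho$ is only a relative $O(\alpha_s)$ effect, whereas it dominates in the model at small $-t$ [3]. The ratio of the two cross sections is independent of $\mu_R$ to this order:

$$
\frac{d\sigma(\rho_L^+\pi^-)}{d\sigma(\pi^+\pi^-)}\bigg|_{\xi=1/3}=8.2\,\Big[1+\frac{\alpha_s}{2\pi}\Big(10.6-0.1\ln\frac{Q^2}T\Big)\Big].\tag{29}
$$

We close with the range of validity. Equations (26) and (27) hold at fixed $0<\xi<1$, up to power corrections in $\Lambda_{\rm QCD}^2/T$ and $T/Q^2$. If $\alpha_s\ln(Q^2/T)$ is not small, Eqs. (3)–(6) at $\mu^2\simeq T$ should serve as the initial condition for evolution to $Q^2$. The cross sections fall like $1/T$ up to logarithms, as anticipated in Ref. [3], but their coefficient is not that of the pion pole. The pole dominates near $t=m_\pi^2$, and a model intended to cover all $t$ must cancel it at large $-t$, leaving the remainder (15).

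## References

[1] B. Pire and L. Szymanowski, Phys. Rev. D 71 (2005) 111501.

[2] J. P. Lansberg, B. Pire and L. Szymanowski, Phys. Rev. D 73 (2006) 074014.

[3] A. Courtoy and S. Noguera, *Distribution amplitude for the photon-pion transition*, arXiv:0812.3329.

[4] A. Courtoy and S. Noguera, arXiv:0811.0550.

[5] B. C. Tiburzi, Phys. Rev. D 72 (2005) 094001; W. Broniowski and E. Ruiz Arriola, Phys. Lett. B 649 (2007) 49; A. Courtoy and S. Noguera, Phys. Rev. D 76 (2007) 094026; P. Kotko and M. Praszalowicz, arXiv:0803.2847.

[6] A. R. Castro, C. Mezrag, J. M. Morgado Chávez and B. Pire, arXiv:2504.02657.

[7] M. Diehl, T. Feldmann, P. Kroll and C. Vogt, hep-ph/9912364.

[8] C. Vogt, hep-ph/0101059; P. Hoodbhoy, X. Ji and F. Yuan, hep-ph/0309085.

[9] B. Pire, M. Segond, L. Szymanowski and S. Wallon, hep-ph/0605320.

[10] F. del Aguila and M. K. Chase, Nucl. Phys. B 193 (1981) 517; E. Braaten, Phys. Rev. D 28 (1983) 524.

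[11] X. Ji and J. Osborne, hep-ph/9801260.

[12] D. Müller, D. Robaschik, B. Geyer, F.-M. Dittes and J. Hořejši, Fortschr. Phys. 42 (1994) 101; A. V. Radyushkin, Phys. Rev. D 56 (1997) 5524.

[13] B. Melić, B. Nižić and K. Passek, Phys. Rev. D 65 (2002) 053020; G. Duplančić, D. Müller and K. Passek-Kumerički, arXiv:1612.01937, Eq. (16).

[14] I. I. Balitsky and V. M. Braun, Nucl. Phys. B 311 (1989) 541.

[15] A. V. Belitsky and D. Müller, Phys. Lett. B 513 (2001) 349.

[16] M. Diehl and W. Kugler, arXiv:0708.1121.
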